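\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lema}[prop]{Lemma}
\newtheorem{teo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Quotient modular curves of $X_0(N)$\\ with infinitely many points of degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

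\begin{document}
\maketitle

\begin{abstract}
\noindent Let $W_N$ be a group of Atkin-Lehner involutions of $X_0(N)$ and put $\mu=\psi(N)/|W_N|$. Bars, Kamel and Schweizer decided for $d=2$ when $X_0(N)/W_N$ has a map of degree $d$ to an elliptic curve and when it has infinitely many points of degree at most $d$. We study both questions for all $d\leq\mu/62$. We prove that the abelian varieties responsible have bounded level, uniformly in $N$, $W_N$ and $d$. For a set of levels of positive density we obtain a complete classification. In particular, for every large prime $p$ the least degree in which $X_0(131p)$ has infinitely many points is exactly $2(p+1)$.
\end{abstract}

\section{Introduction}

Let $X$ be a curve over a number field $K$ with a $K$-rational point, and put
$$\Gamma_d(X,K)=\bigcup_{[L:K]\leq d}X(L).$$
A $K$-morphism of degree at most $d$ onto $\PP^1$, or onto an elliptic curve of positive rank, makes this set infinite. For $d=2$ nothing else does \cite{HS,Bar}, but for larger $d$ there are other infinite families of points \cite{DF}.

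We consider the curves $X_0(N)/W_N$, where $W_N$ is any subgroup of the Atkin-Lehner group $B(N)$. The case $d=2$ was completed by Bars, Kamel and Schweizer \cite{BKS}, after the square-free levels had been treated in \cite{BGK}. Their two main theorems list the pairs $(N,W_N)$ that are bielliptic and the pairs with infinitely many quadratic points. Later classifications concern other fixed degrees. Examples are quartic points on $X_0(N)$ \cite{DO}, $D$-elliptic curves $X_0(N)$ \cite{DJKO}, tetragonal quotients \cite{Orl}, and triple covers of elliptic curves by $X_0(N)/B(N)$ for square-free $N$ \cite{AHS}. Jeon and Kwon \cite{JK} describe the lattice of maps from $X_0(N)$ to a given elliptic curve, up to powers of a Manin constant.

Here we let the degree grow with the level. The natural scale for $d$ is
$$\mu=\psi(N)/|W_N|,\qquad \psi(N)=N\prod_{p|N}(1+p^{-1}).$$
The genus of $X_0(N)/W_N$ is at most $1+\mu/12$, so $\Gamma_d$ is infinite for $d\geq 2+\mu/12$. In the other direction, a curve with $\Gamma_d$ infinite has gonality at most $2d$ \cite{AH,Frey}. Hence $\Gamma_d(X_0(N)/W_N,\Q)$ is finite for $d\leq\mu/202$ by \cite{Abr,KS}, and for $d<\mu/120$ by the method of \cite{Ogg} when $6\nmid N$. The structure theorem of Kadets and Vogt \cite{KV} needs a genus that is quadratic in $d$, so it does not apply when $d$ is large and proportional to $\mu$.

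The first theorem holds at every level.

\begin{teo}\label{main1}
Let $N\geq1$, let $W_N\leq B(N)$ and let $X=X_0(N)/W_N$.
\begin{itemize}
\item[(a)] If $X$ has a $\Q$-morphism of degree $d\geq 1$ to an elliptic curve of conductor $M$, then $d\geq c(\varepsilon)\,\mu\,M^{1/6-\varepsilon}$ for every $\varepsilon>0$, where $c(\varepsilon)>0$ depends only on $\varepsilon$.
\item[(b)] Let $K$ be a number field. There is a constant $M_0$, depending only on $[K:\Q]$, with the following property. If $d\leq\mu/62$ and $\Gamma_d(X,K)$ is infinite, then
\begin{itemize}
\item[(1)] $X$ has a non-constant $K$-morphism to $\PP^1$ of degree at most $d$, or
\item[(2)] for some divisor $M\leq M_0$ of $N$, the abelian varieties $\Jac(X)$ and $J_0(M)$ have a common $K$-isogeny factor of positive rank.
\end{itemize}
If $K=\Q$ and $6\nmid N$, then (1) does not occur.
\end{itemize}
\end{teo}

For a set of levels of positive density we answer both questions of \cite{BKS} throughout this range of degrees.

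\begin{teo}\label{main2}
There is an absolute constant $M_0$ with the following property. Let $n\geq1$ have no prime factor $\leq M_0$, and let $N=n$ or $N=131n$. Let $W_N\leq B(N)$ and $1\leq d\leq\mu/62$. Then the following are equivalent.
\begin{enumerate}
\item[(i)] $X_0(N)/W_N$ has a non-constant $\Q$-morphism of degree at most $d$ to an elliptic curve.
\item[(ii)] $\Gamma_d(X_0(N)/W_N,\Q)$ is infinite.
\item[(iii)] $N=131n$, $d\geq\mu/66$, and for every $w_m\in W_N$ the number $m$ is a square or $131$ times a square.
\end{enumerate}
\end{teo}

Thus, for all large primes $p$, the least $d$ for which $\Gamma_d(X,\Q)$ is infinite is as follows.
$$\begin{array}{|c||c|c|c|c|}
\hline X& X_0(p)&X_0(131p)&X_0(131p)/\langle w_{131}\rangle&X_0(131p^2)/B(131p^2)\\
\hline d& >(p+1)/62&2(p+1)&p+1&p(p+1)/2\\ \hline
\end{array}$$
In particular, case (2) of Theorem \ref{main1} cannot be omitted.

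\begin{rem}
We have not computed $M_0$, and at an arbitrary level we obtain a necessary condition rather than a list. The tables of \cite{BKS} are still needed for $d=2$. The proof of the alternative in Theorem \ref{main1}(b) works with any constant larger than $61.44$ in place of $62$, and with any constant larger than $48$ under Selberg's eigenvalue conjecture.
\end{rem}

The main difficulty is that an abelian variety $A$ which parametrizes divisors $D$ of degree $d$ need not come from a map of small degree. As in \cite{AH,KV} we look at the linear systems $|2D|$. In Section \ref{crit} we bound their dimension, and we prove for an arbitrary curve that such a bound forces $A$ to be a factor of an abelian variety of bounded dimension in which the curve has degree $O(d)$. In Section \ref{jac} we show that such abelian varieties have bounded level, extending to all higher levels the kind of estimate that Watkins \cite{Wat} gave for $N=M$. The remaining factor of level $131$ is handled by reduction modulo $131$.

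\section{Notation}

\begin{itemize}
\item[(i)] Curves are smooth, projective and geometrically connected, and have a rational point. Points of a Jacobian are regarded as line bundles.

\item[(ii)] For a normalized newform $f=\sum a_mq^m$ of weight $2$ on $\Gamma_0(M)$, we write $K_f$ for its (totally real) coefficient field, $\cO_f$ for the ring of integers of $K_f$, $\Delta_f$ for its discriminant, and $A_f$ for the associated abelian variety.

\item[(iii)] For $r\,|\,N/M$, the map $\iota_r:X_0(N)\to X_0(M)$ is induced by $\tau\mapsto r\tau$. We identify a cusp form $g$ with $g(q)\,dq/q$ and put $f_r=\iota_r^*f=rf(q^r)$. If $p^k\|N$, then
\begin{equation}\label{AL}
w_{p^k}^*f_r=\pm f_{r'},
\end{equation}
where $r'$ is obtained from $r$ by replacing $v_p(r)$ with $v_p(N/M)-v_p(r)$. If $p\nmid M$, then in fact $\iota_r\circ w_{p^k}=\iota_{r'}$.

\item[(iv)] For a cusp form $g=\sum b_mq^m$ we put $\|g\|^2=\psi(N)^{-1}\int_{X_0(N)}\frac i2\,g\wedge\bar g$. This does not depend on $N$. By Rankin's formula it is an absolute constant times the residue of $\sum|b_m|^2m^{-s}$ at $s=2$.

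\item[(v)] For an abelian variety $Q/\Q$, we write $\Omega_Q$ for the lattice of invariant differentials on the N\'eron model. With a basis $(\eta_j)$ of $\Omega_Q$, the Faltings height over $\Q$ is given by $e^{-2h(Q)}=\int_{Q(\C)}\prod_j\frac i2\,\eta_j\wedge\bar\eta_j$. It is bounded below in terms of $\dim Q$.
\end{itemize}

\section{Selecting candidate abelian varieties}

An {\bf abelian family} of degree $d$ on a curve $X/K$ is a pair $(D,A)$ defined over $K$, where $D$ is a line bundle of degree $d$ and $A\neq0$ is an abelian subvariety of $\Jac(X)$, such that $h^0(D\otimes a)>0$ for all $a\in A(\overline K)$.

\begin{lema}\label{family}
Let $X=X_0(N)/W_N$. Assume that
\begin{itemize}
\item[(a)] $\Gamma_d(X,K)$ is infinite and $X$ has no non-constant $K$-morphism to $\PP^1$ of degree at most $d$, or
\item[(b)] $X$ has a non-constant $K$-morphism of degree at most $d$ to an elliptic curve.
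\end{itemize}
Then $X_0(N)$ has an abelian family $(D,A)$ over $K$ of degree at most $d|W_N|$, where $A$ is $K$-simple and contained in the pullback of $\Jac(X)$. In case (a) $A$ has positive rank, and in case (b) it is an elliptic curve.
\end{lema}

\begin{proof}
It suffices to find such a family of degree at most $d$ on $X$ and to pull it back. In case (b) take the pullbacks of the points of the elliptic curve. In case (a) there are infinitely many $K$-rational effective divisors of some degree $d'\leq d$, and no two of them are linearly equivalent. By Faltings' theorem \cite{Fal}, the locus of effective classes of degree $d'$ contains the translate, by a rational point, of an abelian subvariety of positive rank. Take a $K$-simple subvariety of it that has positive rank.
\end{proof}

\begin{lema}[Ogg's argument \cite{Ogg}]\label{ogg}
If $6\nmid N$, every non-constant $\Q$-morphism $X_0(N)/W_N\to\PP^1$ has degree $d\geq\mu/60$.
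\end{lema}

\begin{proof}
Choose $p\in\{2,3\}$ not dividing $N$. The reduction of $X_0(N)$ modulo $p$ has at least $(p-1)\psi(N)/12$ points over $\F_{p^2}$, and its gonality over $\F_p$ is at most $d|W_N|$. So $(p-1)\mu\leq12(p^2+1)d$, which for both primes reads $\mu\leq60d$.
\end{proof}

\section{General criteria for abelian families}\label{crit}

\subsection{Linear systems of small degree on $X_0(N)$}

We use the spectral gap, as Abramovich \cite{Abr} did for the gonality. The test functions are products of sections, as in \cite{BLY}, but we average them over large circles.

\begin{lema}\label{sections}
There is an absolute constant $e$ such that $h^0(L)\leq e$ for every $N$ and every line bundle $L$ on $X_0(N)_\C$ of degree at most $\psi(N)/31$.
\end{lema}

\begin{proof}
We may assume $m=h^0(L)>0$. Let $\delta=\deg L$ and $k=12\delta/\psi(N)\leq12/31$. The polar divisor $P$ of $j$ has degree $\psi(N)$. Away from the cusps, give $\cO(P)$ the metric $|1|^2=|\Delta(\tau)|^2y^{12}$, where $y=\operatorname{Im}\tau$. Give the degree zero bundle $L^{\psi(N)}(-\delta P)$ a flat metric. This induces a metric on $L$. In a suitable trivialization over the upper half plane, every section $s$ satisfies $|s|^2=|g|^2y^k$ with $g$ holomorphic. At each cusp $|s|^2$ grows at most like the $k$-th power of the height. Since $2k<1$, it is square integrable for the hyperbolic measure, which we normalize to have mass $1$.

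Let $T_\rho$ denote the average over hyperbolic circles of radius $\rho$. In the disc model centred at a point $z$ we have $|s|^2=|g_1(w)|^2(1-|w|^2)^k$ with $g_1$ holomorphic. Hence
\begin{equation}\label{mean}
(T_\rho|s|^2)(z)\geq\cosh(\rho/2)^{-2k}|s|^2(z)\geq e^{-k\rho}|s|^2(z).
\end{equation}
On the orthogonal complement of the constants, the spectrum of the Laplacian is at least $\frac{975}{4096}=\frac{25}{64}(1-\frac{25}{64})$ by \cite{KS}. By the decay of spherical functions, $T_\rho$ has norm at most $Ce^{-25\rho/64}$ there, with $C$ absolute.

Let $s_1,\dots,s_m$ be an orthonormal basis of $H^0(L)$, let $u_{ij}$ be the pointwise scalar product of $s_i$ and $s_j$, and let $\beta=\sum u_{ii}$. Then $\sum|u_{ij}|^2=\beta^2$, $\sum|\int u_{ij}|^2=m$ and $\int\beta^2\geq m^2$. For fixed $z$, the function $\sum_{i,j}\overline{u_{ij}(z)}\,u_{ij}$ is of the form $|s|^2$. Applying (\ref{mean}) to it and integrating over $z$ gives
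$$e^{-k\rho}\int\beta^2\leq\sum_{i,j}\langle T_\rho u_{ij},u_{ij}\rangle\leq m+Ce^{-25\rho/64}\int\beta^2 .$$
Therefore $1/m\geq e^{-12\rho/31}-Ce^{-25\rho/64}$. The right side is positive for a suitable absolute $\rho$, because $12/31<25/64$.
\end{proof}

\subsection{From small linear systems to small quotients of the Jacobian}

In this subsection $X$ is any curve over a number field $K$. If $X$ maps to a variety carrying a line bundle $H$, we write $\deg_XH$ for the degree of the pullback.

\begin{lema}\label{bounded}
For every $m$ there is a constant $C$, depending only on $m$, with the following property. Let $Y\subseteq\PP^m_K$ be an intersection of quadrics. Then every $K$-morphism $X\to Y$ factors over $K$ through a smooth, projective, geometrically connected variety $\widetilde Y$ such that $\dim\Alb(\widetilde Y)\leq C$ and $\deg_XH\leq C\deg_X\cO(1)$ for some ample line bundle $H$ on $\Alb(\widetilde Y)_{\overline K}$.
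\end{lema}

\begin{proof}
All such $Y$ are fibres of one closed subscheme $\mathcal Y\subseteq\PP^m\times S$, where $S$ is an affine space over $\Q$. By Noetherian induction it suffices to find, for every integral closed $\mathcal Z\subseteq\mathcal Y$, a dense open $\mathcal U\subseteq\mathcal Z$ and a constant that works whenever the image of $X$ lies in $\mathcal Z$ and meets $\mathcal U$.

Take a projective resolution $\widetilde{\mathcal Z}\to\mathcal Z$. It is smooth over a dense open subset $S'$ of the image of $\mathcal Z$ in $S$. Choose $\mathcal U$ over $S'$ so that the resolution is an isomorphism over $\mathcal U$. Then $X$ lifts over $K$ to a fibre of $\widetilde{\mathcal Z}$. Let $\widetilde Y$ be the component of that fibre containing the image. It has a $K$-point, so it is geometrically connected.

On each component of the geometric generic fibre, $\cO(1)$ is big. Hence, for an ample $H$ on the Albanese variety of the component and a large $C$, the bundle $\cO(C)\otimes H^{-1}$ has a non-zero section on the component. After shrinking $S'$, the components, their Albanese maps, the bundles $H$ and these sections spread out over a finite \'etale cover of $S'$. Remove from $\mathcal U$ the images of the zero loci of the sections. Then the relevant section does not vanish identically on $X$, which gives the inequality.
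\end{proof}

\begin{prop}\label{small}
For every $e$ there is a constant $C$, depending only on $e$, with the following property. Let $(D,A)$ be an abelian family of degree $d$ on $X/K$ such that $h^0(D^2\otimes a)\leq e$ for all $a\in A(\overline K)$. Then there are surjective homomorphisms $\Jac(X)\to Q\to A^\vee$ of abelian varieties over $K$, and an ample line bundle $H$ on $Q_{\overline K}$, with
$$\dim Q\leq C,\qquad\deg_XH\leq Cd.$$
\end{prop}

\begin{proof}
Let $\cP$ be the restriction to $A\times X$ of the normalized Poincar\'e bundle. The direct image of $\cP\otimes D$ on $A$ is non-zero. So for a sufficiently ample $L$ on $A$ there is a non-zero section $s$ of $L\otimes\cP\otimes D$ over $K$. Write $s_a\in H^0(D\otimes a)$ for its restriction to $\{a\}\times X$. It is defined up to a non-zero scalar.

\emph{Step 1: products of four sections span a small space.} For $u\in A(\overline K)$, let $R_j(u)\subseteq H^0(D^j\otimes u)$ be the span of the products $s_{a_1}\cdots s_{a_j}$ with $a_1+\dots+a_j=u$. Independent products stay independent when $u$ is moved by translating their last factors. Thus $\dim R_j(u)$ is lower semicontinuous in $u$. For the same reason there are at most $e$ points $b_i$ and a dense open $U\subseteq A$ such that the $s_{b_i}s_{u-b_i}$ form a basis of $R_2(u)$ for all $u\in U$.

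Let $u$ be general, and let $(a_1,\dots,a_4)$ be general with sum $u$. Then all the points
$$a_1+a_2,\qquad a_1+a_2+a_3-b_i,\qquad u-b_i-b_j$$
lie in $U$. Expanding three times in the above bases, we write $s_{a_1}s_{a_2}s_{a_3}s_{a_4}$ as a linear combination of the $s_{b_i}s_{b_j}s_{b_k}s_{u-b_i-b_j-b_k}$. The general products span $R_4(u)$, so $\dim R_4(u)\leq e^3$. By semicontinuity, $\dim R_4(0)\leq e^3$.

\emph{Step 2: a map to an intersection of quadrics.} Let $T\subset A^4$ be the kernel of the sum map, with projections $p_1,\dots,p_4$, and let $L_T=\bigotimes p_i^*L$. The product of the four pullbacks of $\cP$ to $T\times X$ is trivial. So
$$F=\prod_{i=1}^4(p_i\times1)^*s\ \in\ H^0(T,L_T)\otimes H^0(X,D^4).$$
This tensor is non-zero, and its rank is $\dim R_4(0)$. Hence the sections $F_x$, for $x\in X$, span a subspace $\Lambda\subseteq H^0(T,L_T)$ of dimension at most $e^3$, defined over $K$. The rational map $x\mapsto[F_x]$ extends to a morphism $X\to\PP(\Lambda)$ with $\deg_X\cO(1)\leq4d$.

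Let $T_{ij}\cong A$ be the subgroup of $T$ on which the two coordinates other than $i,j$ vanish. If $\{i,j,k,l\}=\{1,2,3,4\}$, the restriction of $L_T$ to a coset of $T_{ij}\times T_{kl}$ is an exterior product. So its space of sections is a tensor product. Let $Y\subseteq\PP(\Lambda)$ consist of the sections whose restriction to every such coset, for all three partitions, is a tensor of rank at most one. It is defined by $2\times2$ minors, so it is an intersection of quadrics. The span of these quadrics is Galois stable, so they can be chosen over $K$. Clearly $X$ maps into $Y$. Let $X\to\widetilde Y\to Y$ be given by Lemma \ref{bounded}.

\emph{Step 3: $\widetilde Y$ maps to $A^\vee$.} Let $G$ be the tautological section of $L_T\boxtimes\cO(1)$ on $T\times\widetilde Y$, and let $Z$ be a geometric prime component of $\dv G$. Fix a partition $\{i,j\},\{k,l\}$. If $G$ vanishes at a point, then by the rank condition it vanishes on the $T_{ij}$-orbit or on the $T_{kl}$-orbit of that point. For a point of $Z$ lying on no other component, this orbit is contained in $Z$. The two alternatives are closed conditions and $Z$ is irreducible. So $Z$ is stable under $T_{ij}$ or under $T_{kl}$.

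We obtain three pairs of indices, one from each partition. Either they have an index in common, or they are the three pairs avoiding some index $i$. In the first case the corresponding subgroups generate $T$. This is impossible, since $G$ does not vanish identically on any $T\times\{y\}$. In the second case they generate $\ker p_i$. Therefore
$$\dv G=\sum_{i=1}^4(p_i\times1)^*Z_i$$
for effective divisors $Z_i$ on $A\times\widetilde Y$ containing no fibre $A\times\{y\}$. Since $\ker p_i+\ker p_j=T$ for $i\neq j$, such a decomposition is unique, and the same holds on each fibre $T\times\{y\}$. In particular $Z_1$ is defined over $K$.

The line bundle $\cO(Z_1)\otimes L^{-1}$ defines a $K$-morphism $\alpha$ from $\widetilde Y$ to the Picard scheme of $A$. Over the image of a general $x\in X$, the fibre of $Z_1$ is the divisor of $s|_{A\times\{x\}}$, by uniqueness. So the composite of $X\to\widetilde Y$ with $\alpha$ is $x\mapsto\cP|_{A\times\{x\}}$, and $\alpha$ takes values in $A^\vee$. Up to sign, the induced homomorphism
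$$\Jac(X)\to\Alb(\widetilde Y)\to A^\vee$$
is the dual of the inclusion of $A$, so it is surjective. Take for $Q$ the image of $\Jac(X)$ in $\Alb(\widetilde Y)$, with the restriction of the bundle $H$ of Lemma \ref{bounded}.
\end{proof}

\section{Jacobian decomposition and degrees of parametrizations}\label{jac}

\subsection{On the norm of a N\'eron differential}

Let $f$ be a newform of level $M\,|\,N$. Let $A$ be $\Q$-isogenous to $A_f$ with $\End_\Q(A)=\cO_f$; such an $A$ always exists. Let $\phi:X_0(N)\to A^k$ be a $\Q$-morphism, and let $\eta\in\Omega_{A^k}$ satisfy $\phi^*\eta\neq0$. The maps $\iota_r$ give a $K_f$-basis of $\Hom_\Q(J_0(N),A)\otimes\Q$. Hence there are $c_r\in K_f$ such that
\begin{equation}\label{coef}
\phi^*\alpha^*\eta=\sum_{\sigma:K_f\to\mathbb R}\ \sum_{r|N/M}\sigma(\alpha c_r)f_r^\sigma\qquad\text{for all }\alpha\in\cO_f .
\end{equation}
Call $r$ a {\bf corner} if $c_r\neq0$ and, for every prime $p$, the number $r$ is the smallest or the largest $t\in rp^\Z$ with $c_t\neq0$.

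The next lemma rests on the integrality of $q$-expansions \cite{Edi}, which was combined with the Fricke involution in \cite{JK}. We add the usual operators on curves in a formal group.

\begin{lema}\label{corner}
If $r$ is a corner, then $c_r$ lies in the inverse different of $K_f$.
\end{lema}

\begin{proof}
Fix a prime $p$. We must show that $\Tr(\cO_fc_r)\subseteq\Z_{(p)}$. The module $\Omega_A\otimes\Z_{(p)}$ is free of rank one over $\cO_f\otimes\Z_{(p)}$. So a multiple of $\eta$ by an integer prime to $p$ is the pullback of an element of $\Omega_A$ under a homomorphism $A^k\to A$, and we may assume $k=1$. By (\ref{AL}), after composing $\phi$ with an Atkin-Lehner involution we may assume that $r$ is the smallest $t\in rp^\Z$ with $c_t\neq0$. After a translation, $\phi(\infty)=0$.

The cusp $\infty$ lies in the smooth locus of the model of $X_0(N)$ over $\Z$, with formal parameter $q$. By the N\'eron property, $\phi$ defines a point of $\widehat A(q\Z[[q]])$, where $\widehat A$ is the formal group of the N\'eron model. Let $\cM$ be the set of $\lambda\in qK_f[[q]]$ for which some $\gamma\in\widehat A(q\Z_{(p)}[[q]])$ satisfies
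$$\gamma^*\alpha^*\eta=d\Tr(\alpha\lambda)\qquad\text{for all }\alpha\in\cO_f.$$
By (\ref{coef}), $\cM$ contains $\sum_tc_t\Phi(q^t)$, where $\Phi=\sum a_mq^m/m$.

The set $\cM$ is an $\cO_f\otimes\Z_{(p)}$-module, and it is stable under $V_\ell:\lambda(q)\mapsto\lambda(q^\ell)$. For $b$ prime to $p$, it is also stable under keeping only the terms whose exponent is divisible by $b$: replace $\gamma$ by $b^{-1}\sum_{\zeta^b=1}\gamma(\zeta q)$, computed in $\widehat A$.

For each prime $\ell\neq p$ dividing $N$, apply the operator $1-a_\ell V_\ell/\ell+\epsilon_\ell V_\ell^2/\ell$, where $\epsilon_\ell=0$ if $\ell\,|\,M$ and $\epsilon_\ell=1$ otherwise. This replaces $\Phi$ by its subseries $\Phi'=q+\cdots$ over the exponents prime to all these $\ell$. Then keep only the exponents $m$ with $v_\ell(m)=v_\ell(r)$ for all these $\ell$. We find that $\cM$ contains
$$\sum_{t\in rp^\Z}c_t\Phi'(q^t)=c_rq^r+O(q^{r+1}).$$
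The forms $\alpha^*\eta$ span $\Omega_A\otimes\Q$, so the logarithm of the corresponding $\gamma$ is $O(q^r)$. It therefore agrees with $\gamma$ modulo $q^{r+1}$, and its coefficient of $q^r$ is $p$-integral. This gives $\Tr(\alpha c_r)\in\Z_{(p)}$ for all $\alpha\in\cO_f$.
\end{proof}

\begin{lema}\label{norm}
For every $\varepsilon>0$ we have $\|\phi^*\eta\|^2\gg\Delta_f^{-2}M^{-\varepsilon}$, with a constant depending only on $\varepsilon$.
\end{lema}

\begin{proof}
Let $g=\sum_rx_rf_r\neq0$ with complex $x_r$, and let $p$ be a prime. Put $g_j=\sum_{p\nmid r}x_{p^jr}f_r$. For $p\nmid m$, the coefficient of $g$ at $mp^i$ is the sum over $j\leq i$ of $p^ja_{p^{i-j}}$ times the coefficient of $g_j$ at $m$. So Rankin's formula, with Parseval's identity for the sum over $i$, gives
$$\|g\|^2=\int_{|z|=1}\Big\|\sum_jz^jg_j\Big\|^2w_p(z)\,\frac{|dz|}{2\pi},$$
where $w_p$ is the function of mean $1$ proportional to $|\sum_ia_{p^i}(z/p)^i|^2$. The reciprocal roots of the Euler factor of $f$ at $p$ have absolute value at most $\sqrt p$. Hence
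$$w_p\geq\kappa_p:=\Big(\frac{\sqrt p-1}{\sqrt p+1}\Big)^4,\qquad\text{and so}\qquad\|g\|^2\geq\kappa_p\sum_j\|g_j\|^2.$$
If only one $g_j$ is non-zero, then $\|g\|=\|g_j\|$. Let $j_1$ and $j_2$ be the least and the greatest $j$ with $g_j\neq0$. In all cases we get
$$\|g\|^2\geq\min(1,2\kappa_p)\cdot\tfrac12\big(\|g_{j_1}\|^2+\|g_{j_2}\|^2\big).$$
Since $\kappa_p\to1$, the product $\kappa=\prod_p\min(1,2\kappa_p)$ is positive.

Apply this to the mutually orthogonal forms $\sum_r\sigma(c_r)f_r^\sigma$, which all have the same $j_1$ and $j_2$. Sum over $\sigma$ and retain the one of the two indices that gives the smaller sum. Repeating this for each prime dividing $N$, we end at a corner $r$ with
$$\|\phi^*\eta\|^2\geq\kappa\sum_\sigma\sigma(c_r)^2\|f^\sigma\|^2.$$
By Lemma \ref{corner}, $\Delta_fc_r$ is a non-zero algebraic integer, so $|\sigma(c_r)|\geq\Delta_f^{-1}$ for some $\sigma$. Finally, $\|f^\sigma\|^2\gg_\varepsilon M^{-\varepsilon}$ by the theorem of Hoffstein and Lockhart \cite{HL}.
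\end{proof}

\subsection{On the level of a quotient of small degree}

We use two known results. Let $Q/\Q$ be an abelian variety of dimension $b$ and put $h=\max(2,h(Q))$. The implied constants depend only on $b$.

\begin{itemize}
\item[(I)] If $Q'$ is $\Q$-isogenous to $Q$, there is a $\Q$-isogeny $Q'\to Q$ of degree $h^{O(1)}$. The discriminant of $\End_\Q(Q)$ is also $h^{O(1)}$. These are the estimates of Masser and W\"ustholz, in the form given by Gaudron and R\'emond \cite{GR,GR2}. They are stated there for the stable height, which is at most $h(Q)$.
\item[(II)] If $A_f$ is a factor of $Q$ and $f$ has level $M$, then $\log M\ll h$. Indeed, the sum of $\log p$ over the bad primes of $Q$ is $O(h)$ by \cite[Theorem 1.1]{Paz}, the conductor exponents are $O(1)$ by \cite{BK}, and $M$ divides the conductor by \cite{Car}.
\end{itemize}

\begin{prop}\label{level}
For every $C$ there is a constant $M_0$, depending only on $C$, with the following property. Let $J_0(N)\to Q$ be a surjective homomorphism over $\Q$ with $\dim Q\leq C$. Suppose that $\deg_{X_0(N)}H\leq C\psi(N)$ for some ample $H$ on $Q_\C$. Then every factor $A_f$ of $Q$ has level at most $M_0$.
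\end{prop}

\begin{proof}
Let $b$ and $h$ be as above, and let $M$ be the largest level occurring in $Q$. Implied constants may depend on $C$. The variety $Q$ is isogenous to a product $Q'=\prod A_i^{k_i}$, where the $A_i$ belong to pairwise non-conjugate newforms $f$ and have endomorphism rings $\cO_f$. By (I) there is an isogeny $u:Q'\to Q$ of degree $h^{O(1)}$. Hence $h(Q')=h(Q)+O(\log h)$ and $h(A_i)\ll h$. Applying (I) to the $A_i$ gives $\Delta_f\leq h^{O(1)}$.

Choose $u':Q\to Q'$ with $uu'=[\deg u]$, and let $\phi:X_0(N)\to Q'$ be the resulting map. For $H'=u^*H$ we have $\deg\phi^*H'\leq h^{O(1)}\psi(N)$. Write $c_1(H')=\frac i2\sum\omega_j\wedge\bar\omega_j$ with a basis $(\omega_j)$ of the invariant differentials on $Q'_\C$. Then
$$\sum_j\|\phi^*\omega_j\|^2=\frac{\deg\phi^*H'}{\psi(N)}\leq h^{O(1)},\qquad\int_{Q'(\C)}\prod_j\tfrac i2\,\omega_j\wedge\bar\omega_j=\chi(H')\geq1.$$
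By the first formula, the Gram determinant of the $\phi^*\omega_j$ is at most $h^{O(1)}$. By the second, passing to a basis of $\Omega_{Q'}$ multiplies this determinant by $e^{-2h(Q')}/\chi(H')$. The new Gram matrix is real, and it is positive definite because $\phi(X_0(N))$ generates $Q'$. Minkowski's theorem gives a non-zero $\eta\in\Omega_{Q'}$ with
$$\|\phi^*\eta\|^2\leq h^{O(1)}e^{-2h/b}.$$

The contributions of the different $A_i^{k_i}$ to $\phi^*\eta$ are orthogonal. Applying Lemma \ref{norm} to a non-zero one yields $e^{2h/b}\ll_\varepsilon h^{O(1)}M^\varepsilon$. By (II) we can fix $\varepsilon$, depending only on $C$, so that $M^\varepsilon\leq e^{h/b}$. Thus $h$ is bounded, and by (II) so is $M$.
\end{proof}

\section{Quotient modular curves of arbitrary level}

\begin{prop}\label{key}
Let $(D,A)$ be an abelian family on $X_0(N)$ over $K$ of degree at most $\psi(N)/62$, with $A$ simple over $K$. Then $A$ is a $K$-isogeny factor of $J_0(M)$ for a divisor $M$ of $N$ that is bounded in terms of $[K:\Q]$.
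\end{prop}

\begin{proof}
By Lemma \ref{sections} we can apply Proposition \ref{small} with an absolute $e$. Let $Q$ and $H$ be as there, and let $Q_0$ be the image of $J_0(N)$ in the Weil restriction of $Q$ to $\Q$. Over $\overline\Q$ it lies in the product of the $[K:\Q]$ conjugates of $Q$. With the restriction of the exterior product of conjugates of $H$, it satisfies the hypotheses of Proposition \ref{level} for a constant depending only on $[K:\Q]$. Over $K$ it surjects onto $Q$, and hence onto $A^\vee$. So $A$ is a $K$-isogeny factor of one of the factors $A_f$ of $Q_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(a) Let $\phi:X_0(N)\to E$ be the composite map, of degree $d|W_N|$, and let $\eta$ generate $\Omega_E$. Then $\|\phi^*\eta\|^2=e^{-2h(E)}d/\mu$. The formula for the height of an elliptic curve (see \cite[\S3]{Paz}) gives $e^{2h(E)}\gg|\Delta_E|^{1/6}\geq M^{1/6}$, where $\Delta_E$ is the minimal discriminant. Now apply Lemma \ref{norm} with $K_f=\Q$.

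(b) If (1) fails, then Lemma \ref{family} and Proposition \ref{key} give (2). The last assertion follows from Lemma \ref{ogg}.
\end{proof}

\section{Quotient modular curves of level $131n$}

The curve $E=X_0(131)/\langle w_{131}\rangle$ is an elliptic curve of rank $1$. The Jacobian $J_0(131)$ is isogenous to the product of $E$ and a simple abelian variety of dimension $10$ and rank $0$; see the table in the introduction of \cite{Maz}.

In this section all prime factors of $n$ exceed $500$, and $N=131n$. For $r\,|\,n$, let $\pi_r:X_0(N)\to E$ be $\iota_r$ followed by the quotient map. Its degree is $2\psi(n)=\psi(N)/66$. The $\pi_r^*$ form a basis of $\Hom_\Q(E,J_0(N))\otimes\Q$.

\subsection{Functions on the supersingular points}

Let $S_n$ be the set of isomorphism classes of pairs $x=(\cE,G)$, where $\cE$ is a supersingular elliptic curve over $\overline\F_{131}$ and $G$ is a cyclic subgroup of order $n$. Put $e_x=|\operatorname{Aut}(x)|/2$. By the mass formula, $\sum_x1/e_x=\frac{65}6\psi(n)$. Let $\Pr$ be the probability measure on $S_n$ proportional to $1/e_x$. It is obtained by choosing $\cE\in S_1$ according to $\Pr$ and then $G$ uniformly. Degeneracy maps, such as $\iota_r(x)=\cE/G[r]$, preserve these measures.

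The number of conjugate pairs of supersingular invariants outside $\F_{131}$ is the genus of $E$. So there is exactly one such pair $j_+,j_-$, and both points have $e_x=1$. Define $v:S_1\to\Z$ by $v(j_\pm)=\pm1$ and $v=0$ elsewhere. Then $\Pr(v=0)=53/65$.

\begin{lema}\label{atoms}
Let $V=\sum_{r|n}c_r\,v\circ\iota_r$, with integers $c_r$ not all zero. Then $\Pr(V=c)\leq53/65$ for every $c$. If at least two of the $c_r$ are non-zero, then $\Pr(V=c)\leq4/5$.
\end{lema}

\begin{proof}
We use induction on the number of non-zero coefficients. The case of one is clear. Otherwise choose a prime $p$ such that $v_p(r)$ is not constant on $\{r:c_r\neq0\}$, and let $k\geq1$ be its largest value there. Write $V=V'+V''$, where $V''$ collects the terms with $v_p(r)=k$. By induction, $V'$ and $V''$ take each value with probability at most $\theta=53/65$.

Let $n'$ be the prime-to-$p$ part of $n$. For $x=(\cE,G)$, let $x_j\in S_{n'}$ be $\cE/G[p^j]$ with the image of $G[n']$. Then $V''(x)=U(x_k)$ for a function $U$ on $S_{n'}$, while $V'(x)$ depends only on $(\cE,G[n'p^{k-1}])$. Given this pair, $x_k$ is the quotient of $x_{k-1}$ by a subgroup of order $p$, chosen uniformly among $p$ or among all $p+1$ such subgroups. Let $T$ be the Hecke operator at $p$ divided by $p+1$. It follows that
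$$\Pr(V=c)\leq\frac1{p+1}+\sum_t\int_{V'=c-t}(T1_{U=t})(x_{k-1})\,d\Pr(x).$$

On functions of mean zero, the eigenvalues of $(p+1)T$ are Hecke eigenvalues of cusp forms of weight $2$. So $T$ has norm at most $2/\sqrt p$ there (see \cite{Piz}). Thus $T1_{U=t}$ differs from the constant $\Pr(V''=t)$ by a function of $L^2$-norm at most $2\sqrt{\Pr(V''=t)/p}$. Applying the Cauchy-Schwarz inequality to the integral and then to the sum over $t$, we get
$$\Pr(V=c)\leq\frac1{p+1}+\frac2{\sqrt p}+\sum_t\Pr(V'=c-t)\Pr(V''=t).$$
Since $\theta\geq1/2$, a probability vector with entries at most $\theta$ has sum of squares at most $\theta^2+(1-\theta)^2=2953/4225<0.7$. So the last sum is less than $0.7$. The other two terms add up to less than $0.1$, because $p>500$. As $4/5<\theta$, the induction is complete.
\end{proof}

\subsection{Reduction modulo $131$}

The following argument specializes divisors to the metric dual graph of the reduction, in the spirit of \cite{Bak}.

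\begin{prop}\label{trop}
Let $(D,A)$ be an abelian family of degree $d\leq\psi(N)/62$ on $X_0(N)$ over $\Q$, with $A$ $\Q$-isogenous to $E$. Then $d\geq2\psi(n)$, and $A=\pi_r^*E$ for some $r\,|\,n$.
\end{prop}

\begin{proof}
The curve $A$ is the image of $\sum c_r\pi_r^*$ for some integers $c_r$, not all zero. Let $V$ be the corresponding function of Lemma \ref{atoms}. We claim that $V$ is constant outside a set of at most $d$ points.

Work over $\overline\Q_{131}$, with the valuation of $131$ equal to $1$. By \cite{DR}, the special fibre of $X_0(N)$ consists of two copies of $X_0(n)$ crossing at the points $x\in S_n$, with local equation $uu'=131^{e_x}$. The points reducing to $x$ form an open annulus. On it, the valuation $t(P)\in(0,e_x)$ of $u(P)$ measures the distance from the component containing $\infty$. For a divisor $\sum n_PP$ put
$$\theta_x\Big(\sum n_PP\Big)=\sum_{P\text{ reducing to }x}n_P\,t(P)\ \in\Q/\Z .$$

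Let $g\neq0$ be a rational function. Its valuation along the annulus is a piecewise linear function of $t$ with integer slopes. At each $t$ the slope drops by the number of zeros minus the number of poles with $t(P)=t$. The values at the two ends are the valuations of $g$ along the two components. Since $e_x$ is an integer, their difference is congruent to $\theta_x(\dv g)$ modulo $\Z$. Hence
\begin{equation}\label{principal}
\theta_x(\dv g)\text{ does not depend on }x.
\end{equation}

For a rational $t\in(0,1)$, choose a point of $X_0(131)$ with parameter $t$ in the annulus of $j_+$, and let $z_t$ be its image in $E$. The involution $w_{131}$ exchanges the two components and acts on $S_1$ as the Frobenius. So the other point above $z_t$ has parameter $1-t$ in the annulus of $j_-$. If $\iota_r(x)=j_\pm$, then $\iota_r$ maps the annulus of $x$ isomorphically onto that of $j_\pm$ and preserves the parameter, because $r$ and $n$ are prime to $131$ and $j_\pm$ has no extra automorphisms. Therefore
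$$\theta_x(\pi_r^*z_t)=v(\iota_rx)\,t\qquad\text{for all }x\in S_n.$$

By hypothesis there is a fixed divisor $D'$ such that, for every $t$, the divisor $D'+\sum c_r\pi_r^*z_t$ is linearly equivalent to an effective divisor $D_t$ of degree $d$. Each $D_t$ meets at most $d$ annuli. So there is a set $\Sigma\subseteq S_n$ with $|\Sigma|\leq d$ such that, for infinitely many $t$, the divisor $D_t$ meets no annulus outside $\Sigma$. For these $t$ and for $x,x'\notin\Sigma$, (\ref{principal}) gives
$$(V(x)-V(x'))\,t\equiv\theta_{x'}(D')-\theta_x(D')\pmod\Z .$$
This congruence has infinitely many solutions $t\in(0,1)$ only if $V(x)=V(x')$. The claim follows.

Every point has mass $1/e_x\leq1$. Hence
$$d\geq\tfrac{65}6\,\psi(n)\,\big(1-\max_c\Pr(V=c)\big).$$
By Lemma \ref{atoms} this is at least $2\psi(n)$. If two of the $c_r$ were non-zero, it would be at least $\frac{13}6\psi(n)>\frac{132}{62}\psi(n)=\psi(N)/62$, contrary to the assumption.
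\end{proof}

\subsection{Points of degree $d$}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $M_0\geq500$ be a bound as in Proposition \ref{key} for $K=\Q$. For $N=131n$ and $w_m\in B(N)$ we have $\pi_r\circ w_m=\pi_{r'}$, where $r'$ is obtained from $r$ by replacing $v_p(r)$ with $v_p(n)-v_p(r)$ for all primes $p$ dividing both $m$ and $n$.

Assume (iii), and take $r=\prod p^{\lfloor v_p(n)/2\rfloor}$. Then $\pi_r$ is invariant under $W_N$. It induces a $\Q$-morphism $X_0(N)/W_N\to E$ of degree $\mu/66\leq d$. This gives (i), and also (ii) because $E(\Q)$ is infinite.

Assume (i) or (ii). Since $N$ is odd, Lemmas \ref{family} and \ref{ogg} give an abelian family $(D,A)$ on $X_0(N)$ over $\Q$ of degree at most $d|W_N|\leq\psi(N)/62$. Here $A$ is simple, it is fixed pointwise by $W_N$, and it is an elliptic curve or has positive rank. By Proposition \ref{key}, $A$ is a factor of $J_0(M)$ for a divisor $M\leq M_0$ of $N$. As $J_0(1)=0$, we must have $M=131$ and $N=131n$. The decomposition of $J_0(131)$ then shows that $A$ is isogenous to $E$.

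Proposition \ref{trop} gives $d|W_N|\geq2\psi(n)$, that is $d\geq\mu/66$. It also gives $A=\pi_r^*E$ for some $r$. For $w_m\in W_N$ we get $\pi_{r'}^*=w_m^*\pi_r^*=\pi_r^*$, hence $r'=r$. So $v_p(n)=2v_p(r)$ for all primes $p$ dividing both $m$ and $n$. Thus $m$ is a square or $131$ times a square, and (iii) holds.
\end{proof}

\end{document}
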